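\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dbc}{\mathcal{D}^b_c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\per}{per}
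\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}

\title{Wildly ramified sheaves over number fields\\ and special values at positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Morin gave a Weil-\'etale formula for the leading coefficient at $s=0$ of the $L$-function of the dual of a tamely ramified $\ZZ$-constructible sheaf on a number ring. Up to finitely many factors, this is an Artin $L$-value at $1$. We prove the formula, with its sign, for every bounded complex with $\ZZ$-constructible cohomology, whatever its ramification. Both factors of the fundamental line come from exact functors on the whole derived $\infty$-category. The Weil-\'etale complex is represented by a single complex of \'etale sheaves. The additive complex is represented by a cohomologically trivial subgroup of $\overline{\QQ}$ which has the covolume of the ring of integers in every number field; we show that the rings of integers themselves cannot be used. We also extend the formula to all positive twists. There it is equivalent to Lichtenbaum's formula for Dedekind zeta functions, and so holds in the abelian case.
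\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results}

\paragraph{The fundamental line.}
Throughout, $X$ is the spectrum of an order in a number field $K$, with generic point $\eta$ and dualizing cycle complex $\ZZ^c_X$. For a $\ZZ$-constructible \'etale sheaf $F$, put $F^D=R\mathcal{H}om(F,\ZZ^c_X)$. A.~Morin \cite{Mor} attaches to $F^D$ an $L$-function $L_X(F^D,s)$, which agrees outside finitely many Euler factors with the Artin $L$-function of $F_\eta\otimes\QQ$ at $s+1$. He describes its leading coefficient at $s=0$, up to sign, by means of a line
\begin{equation}\label{line}
\Delta_X(F^D)={\det}_\ZZ R\Gamma_{W,c}(X,F^D)\otimes{\det}_\ZZ\Lie_X(F^D)^{-1}.
\end{equation}
Neither factor is defined there in general. The first is a cone in the homotopy category, available when $F$ satisfies one of two finiteness conditions (``red'' or ``blue''). The second needs $F$ to be tamely ramified. Morin leaves open both an $\infty$-categorical construction of the first factor and the removal of tameness from the second. We settle both questions on the $\infty$-category $\Dbc(X)$ of bounded complexes with $\ZZ$-constructible cohomology.

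\paragraph{The Weil-\'etale complex.}
Write $R\Gamma_{c,B}(X,F^D)$ for Morin's compactly supported cohomology, recalled in \S\ref{sec:recall}.

\begin{introthm}[Representability, see \S\ref{sec:W}]\label{thmA}
There is a complex of \'etale sheaves $\ZZ^c_W$ on $X$ such that the exact functor $R\Gamma_{W,c}(X,F^D):=R\Hom(F,\ZZ^c_W)$ sends $\Dbc(X)$ to perfect complexes and sits in a natural fiber sequence
\[
R\Hom(R\Gamma(X,F),\QQ[-2])\to R\Gamma_{c,B}(X,F^D)\to R\Gamma_{W,c}(X,F^D).
\]
This sequence splits naturally after tensoring with $\QQ$ and is compatible with finite dominant morphisms. For a red or blue sheaf it is the triangle of \cite{Mor}.
\end{introthm}

The left-hand functor turns out to be represented by a shifted sheaf, all of whose $\ZZ$-constructible subsheaves are red. The first arrow therefore has to be constructed only once, in a case where there is no ambiguity.

\paragraph{The additive complex.}
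One would like the tangent space of $\mathrm{Res}_{L/K}\mathbb{G}_m$ to be the Galois module $\cO_L$. For wild $L/K$, no exact functor with bounded values has this property (Proposition~\ref{nogo}). It can nevertheless be achieved on determinants.

\begin{introthm}[The tangent space, see \S\ref{sec:Lie}]\label{thmB}
Let $k$ be a number field. There is a $G_k$-stable subgroup $\Lambda\subset\bar k$ such that, whenever $K\supset k$, the exact functor
\[
\Lie_X(F^D):=R\Hom_{G_K}(F_\eta,\Lambda[1])
\]
sends $\Dbc(X)$ to perfect complexes and has the following properties.
\begin{enumerate}
\item It is compatible with all finite dominant morphisms over $k$, tame or wild.
\item If $k=K$, it agrees on tamely ramified sheaves with the tangent space of \cite{Mor}.
\item Its determinant is a lattice in $\det_\QQ R\Hom_{G_K}(F_\eta,\bar k[1])$ which depends on neither $k$ nor $\Lambda$.
\item If $F_\eta$ is the character group of a torus with N\'eron model $\mathcal T$ over $\cO_K$, this lattice is $\det_\ZZ(\Lie(\mathcal T)[1])$.
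\end{enumerate}
\end{introthm}

The group $\Lambda$ depends on choices, but by (3) the fundamental line does not. Taking $k=\QQ$ treats all $X$ at once.

\paragraph{The special value theorem.}
The line \eqref{line} is now defined for all $F\in\Dbc(X)$. It has a trivialization $\lambda:\Delta_X(F^D)_\RR\to\RR$, and we define $\chi_X(F^D)>0$ by $\lambda(\Delta_X(F^D))=\chi_X(F^D)^{-1}\ZZ$.

\begin{introthm}[Special value formula, see \S\ref{sec:value}]\label{thmC}
For every $F\in\Dbc(X)$,
\[
\lambda^{-1}\bigl(L_X^*(F^D,0)^{-1}\cdot\ZZ\bigr)=\Delta_X(F^D),
\qquad\text{and more precisely}\qquad L_X^*(F^D,0)=\chi_X(F^D).
\]
\end{introthm}

Corollary~\ref{explicit} turns this into a class number formula for an arbitrary $\ZZ$-constructible sheaf.

\paragraph{Positive twists.}
For $n\geq1$ we construct a perfect complex $R\Gamma_{W,c}(X,F^D(n))$ and, with the same additive complex, an Euler characteristic $\chi_X(F^D(n))$. Let $f:X\to\Spec\ZZ$ be the structure map, and let $V$ be the virtual representation $(f_*F)_\eta\otimes\QQ$ of $G_\QQ$. Put
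\[
\mathfrak a(F)=\prod_p p^{\,\dim V-\rank(f_*F)_{\bar p}+\mathrm{Sw}_p(V)},
\]
where $\mathrm{Sw}_p$ is the Swan conductor.

\begin{introthm}[Twisted formula, see \S\ref{sec:twist}]\label{thmD}
Let $n\geq1$ and $F\in\Dbc(X)$, and suppose that $V$ factors through $\Gal(N/\QQ)$. Some positive power of the ratio of the two sides of
\begin{equation}\label{twisted}
L_X(F^D,n)=\frac{\chi_X(F^D(n))}{n!^{\dim V}\,\mathfrak a(F)^n}
\end{equation}
is rational. Equality holds if $N/\QQ$ is abelian, or if $N$ is totally real and $n$ is odd. More generally it holds if the subfields of $N$ satisfy Lichtenbaum's formula \eqref{Licht} at $-n$. Conversely, that formula is the case of \eqref{twisted} where $X$ is regular and $F=\ZZ$.
\end{introthm}

Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} are unconditional. We do not prove Lichtenbaum's formula, so \eqref{twisted} is conditional outside the cases listed.

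\subsection{Comparison with other works}

\paragraph{\cite{Mor}}
The $L$-function, the duality theorems, the trivialization $\lambda$ and the use of the theorems of Artin and Swan are taken from Morin's paper. Its vanishing order formula already holds without tameness. We use its special value formula only for punctual sheaves and for $\ZZ$ on a regular scheme. A footnote in \cite[\S4]{Mor} suggests treating the wild case by giving up exactness and keeping only a multiplicative determinant. Theorem~\ref{thmB} shows that exactness can be kept. The model for that paper is the function field theorem of Geisser--Suzuki \cite{GS}.

\paragraph{\cite{BMor,FM,BF}}
The definition of Weil-\'etale cohomology as a cone comes from B.~Morin and Flach--B.~Morin, who treat Tate twists on regular schemes. The factor $n!^{\dim V}\mathfrak a(F)^n$ extends theirs. The morphism $a_X$ of \S\ref{sec:W} can be seen as a sheaf version of Tate's canonical class \cite{Tat}, in the form given to it by Burns--Flach.

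\paragraph{\cite{Ono,GG,Tra}}
Numerical formulas for the value at $1$ of the $L$-function of an arbitrary torus go back to Ono. Gross--Gan relate the measures involved to the Artin conductor, and Tran gave a Weil-\'etale version over totally imaginary fields with the conductor as a separate factor. What is new here is that the formula comes from exact functors defined on all of $\Dbc(X)$.

\paragraph{\cite{Chi,Fro,CY}}
Replacing $\cO_L$ by a projective lattice in a fixed wild extension is a standard device of Galois module theory, used for instance by Chinburg. We need a system of such lattices compatible in all extensions and with prescribed covolumes. The integrality that makes this possible is Fr\"ohlich's comparison of resolvents with Gauss sums. The link with N\'eron models rests on the conductor formula of Chai--Yu and de Shalit.

\subsection{Notations}

Sheaves and cohomology are \'etale. The $\ZZ$-constructible sheaves are the noetherian abelian sheaves, and every sheaf is the filtered union of its $\ZZ$-constructible subsheaves. A $\ZZ$-constructible sheaf is \emph{punctual} if its generic stalk is zero. We write $g:\eta\to X$ for the generic point, and $\alpha$ for the morphism from the topos of $G_\RR$-equivariant sheaves on $X(\CC)$ to the \'etale topos. The letter $\pi$ denotes a finite dominant morphism $Y\to X$ between spectra of orders.

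For an abelian group $A$ we put $A^\dagger=\Hom(A,\QQ)$ and $A^*=\Hom(A,\QQ/\ZZ)$, and $[A]$ is its order. A \emph{$G$-lattice} is a discrete $G$-module which is free of finite rank over $\ZZ$. The discriminant of $K$ is $d_K$. Ranks of complexes are alternating sums. Determinants are those of \cite{KM}, and isomorphisms between them matter only up to sign.

\section{Cohomology with compact support of $F^D$}\label{sec:recall}

\subsection{Recollections}

The exponential sequence gives a map $\alpha^*\ZZ^c_X\to\CC^\times[1]\to2i\pi\ZZ[2]$. Put
\[
\ZZ^c_B=\ZZ^c_{B,X}:=\fib\bigl(\ZZ^c_X\to R\alpha_*(2i\pi\ZZ)[2]\bigr).
\]
By adjunction, the complex $R\Gamma_{c,B}(X,F^D)$ of \cite[\S2.1]{Mor} is
\[
C(F):=R\Hom(F,\ZZ^c_B).
\]
We also put $D(F):=R\Hom(R\Gamma(X,F),\QQ[-2])$. We use the following results of \cite{Mor}, none of which assumes tameness.

\begin{itemize}
\item[(M1)] (\S\S2.2, 2.3, 3.2.) There is a trace $\tr:H^2(X,\ZZ^c_B)\simeq\QQ/\ZZ$. Let $F$ be a $\ZZ$-constructible sheaf. Then $H^i(X,F)$ is finitely generated for $i\leq1$ and torsion for $i\geq2$. The group $H^iC(F)$ vanishes for $i\notin[-1,2]$ and is finitely generated for $i=-1,0$. For $i=1,2$ it is torsion, and composition followed by $\tr$ identifies it with $H^{2-i}(X,F)^*$.

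\item[(M2)] (\S\S2.2, 2.3, 3.3.) There is a map $\pi_*\ZZ^c_{B,Y}\to\ZZ^c_{B,X}$, compatible with traces, which induces $C(F)\simeq C(\pi_*F)$ for $F\in\Dbc(Y)$. If $Y$ is regular, $H^0C(\ZZ_Y)$ is its narrow class group.

\item[(M3)] (\S5.) There is a fiber sequence of exact functors on $\Dbc(X)$
\[
R\Gamma_{c,\cD}(X,F^D_\RR)\to C(F)_\RR\xrightarrow{\Log}R\Hom_{G_\RR,X(\CC)}(\alpha^*F,\CC[1])
\]
and a natural isomorphism $R\Gamma_{c,\cD}(X,F^D_\RR)\simeq R\Hom(R\Gamma(X,F),\RR)$. Both are compatible with $\pi_*$.

\item[(M4)] (\S6.) The function $L_X(F^D,s)$ is multiplicative in exact sequences, hence extends to $\Dbc(X)$, and it is invariant under $\pi_*$. It is the product of the Artin $L$-function $L_K(F_\eta\otimes\QQ,s+1)$ and finitely many factors $\det(1-\varphi q^{-s-e})^{\pm1}$, with $\varphi$ a rational matrix of finite order, $q>1$ and $e\in\{0,1\}$. For regular $X$ we have $L_X(\ZZ^D,s)=\zeta_K(s+1)$. For a module $M$ at a closed point $i:x\to X$ with geometric Frobenius $\varphi$, we have $L_X((i_*M)^D,s)=\det(1-\varphi N(x)^{-s}\mid M^\dagger)^{-1}$.
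\end{itemize}

\subsection{D\'evissage}

For a finite extension $L/K$, let $\pi_L:\Spec\cO_L\to X$ be the natural map. The next lemma is the argument of \cite[\S7.2]{Mor}.

\begin{lem}\label{devissage}
Let $\xi:K_0(\Dbc(X))\to\RR_{>0}$ be a homomorphism which is trivial on punctual sheaves. Then $\xi(F)$ depends only on the virtual representation $F_\eta\otimes\QQ$. If the latter factors through $\Gal(N/K)$, a positive power of $\xi(F)$ is a product of integral powers of the numbers $\xi(\pi_{L*}\ZZ)$ with $K\subset L\subset N$.
\end{lem}

\begin{proof}
Two $\ZZ$-constructible sheaves with isomorphic generic stalks agree on a dense open subscheme, so they have the same image under $\xi$. Let $G$ be a finite quotient of $G_K$, and let $j:U\to X$ be a regular dense open subscheme over which it is unramified. Then $M\mapsto\xi(j_!M)$ is a homomorphism on the Grothendieck group $G_0(\ZZ[G])$ of finitely generated modules. The surjection $G_0(\ZZ[G])\to G_0(\QQ[G])$ has finite kernel \cite{Swa}, and $\RR_{>0}$ is torsion-free. This proves the first claim. The second follows from Artin's theorem that permutation representations span $G_0(\QQ[G])\otimes\QQ$.
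\end{proof}

\section{Weil-\'etale cohomology with compact support of $F^D$}\label{sec:W}

A $\ZZ$-constructible sheaf $F$ is called \emph{red} in \cite{Mor} if $H^0C(F)$ is finite, and \emph{blue} if $H^1(X,F)$ is finite. For such $F$ a map $D(F)\to C(F)$ is determined by its effect on cohomology. Morin's complex is the cone of the map inducing
\begin{equation}\label{alpha}
H^{2-i}(X,F)^\dagger\to H^{2-i}(X,F)^*\simeq H^iC(F),\qquad i=1,2,
\end{equation}
see \cite[\S3.1]{Mor}. We construct such a map naturally for all $F$.

\subsection{A sheaf representing rational homology}

Cohomology commutes with filtered colimits, so by (M1) the group $H^2(X,F)$ is torsion for every sheaf $F$. Thus $F\mapsto H^1(X,F)^\dagger$ takes colimits to limits. It is therefore represented by a sheaf of $\QQ$-vector spaces $\cS=\cS_X$. The universal element is a homomorphism
\[
t=t_X:H^2(X,\cS[-1])=H^1(X,\cS)\to\QQ .
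\]
As $\QQ$ is injective, $t$ defines a map $R\Gamma(X,\cS[-1])\to\QQ[-2]$.

\begin{prop}\label{serre}
For $F\in\Dbc(X)$, the natural map $R\Hom(F,\cS[-1])\to D(F)$ induced by $t$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that $F$ is a sheaf. We have a morphism of contravariant $\delta$-functors on $\ZZ$-constructible sheaves
\[
u^i:\Ext^i(F,\cS)\to H^{1-i}(X,F)^\dagger,\qquad i\geq0,
\]
and $u^0$ is bijective. Both sides vanish for $i<0$.

We claim that for $i>0$ any class on either side dies after pullback along some epimorphism $F'\to F$ of $\ZZ$-constructible sheaves. On the left, represent the class by a Yoneda extension ending in $E\to F\to0$, and take a $\ZZ$-constructible $F'\subset E$ mapping onto $F$. On the right, take for $F'$ a finite sum of sheaves $j_!\ZZ$, where $j:U\to X$ is affine, \'etale and not surjective. The support of a global section of $j_!\ZZ$ is open in $U$ and proper over $X$. Its image is open and closed in $X$, hence empty. So $H^0(X,F')=0$.

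Now assume that $u^{i-1}$ is bijective for all $F$, and write $F''=\ker(F'\to F)$. For suitable $F'$, a given class on the right is the boundary of a class of degree $i-1$ on $F''$, so it lies in the image of $u^i$. Likewise a class in $\ker u^i$ is the boundary of some $z\in\Ext^{i-1}(F'',\cS)$. Then $u^{i-1}(z)$ comes from $F'$, so $z$ does too, and its boundary is zero.
\end{proof}

Call a sheaf \emph{horizontal} if it is torsion-free, has no nonzero punctual subsheaf, and is the union of an increasing sequence of $\ZZ$-constructible subsheaves.

\begin{lem}\label{Shor}
The sheaves $\pi_*\cS_Y$, and in particular $\cS_X$, are horizontal.
\end{lem}

\begin{proof}
If $P$ is punctual, then $\Hom(P,\pi_*\cS_Y)=H^1(Y,\pi^*P)^\dagger=0$, because Galois cohomology is torsion in positive degrees. For $j:U\to Y$ affine and \'etale, $\cS_Y(U)=H^1(Y,j_!\ZZ)^\dagger$ is a finite-dimensional $\QQ$-vector space. There are countably many affine \'etale $X$-schemes up to isomorphism, so $\pi_*\cS_Y$ is generated by countably many sections.
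\end{proof}

\begin{lem}\label{hor}
Let $A$ be a horizontal sheaf. Then $a\mapsto\tr\circ H^2(X,a)$ is a bijection
\[
\Hom(A[-1],\ZZ^c_B)\xrightarrow{\ \simeq\ }H^1(X,A)^*,
\]
and $\Hom(A,\ZZ^c_B\otimes\QQ[i])=0$ for $i=0,1$.
\end{lem}

\begin{proof}
Write $A=\bigcup_rA_r$ as in the definition. We first show that each $A_r$ is red. The kernel of $A_r\to g_*A_{r,\eta}$ is punctual, hence zero. The lattice $A_{r,\eta}$ embeds in $\ZZ[\Gal(L/K)]^e$ for some $L$ and $e$. So $A_r$ embeds in $B=(\pi_{L*}\ZZ)^e$. In the exact sequence
\[
H^0C(B)\to H^0C(A_r)\to H^1C(B/A_r)
\]
the first group is finite by (M2) and the last is torsion by (M1). The middle group is finitely generated, hence finite.

It follows that the first term vanishes in the Milnor sequence
\[
0\to{\lim}^1H^0C(A_r)\to\Hom(A[-1],\ZZ^c_B)\to\lim H^1C(A_r)\to0 .
\]
By (M1) the last term is $\lim H^1(X,A_r)^*=H^1(X,A)^*$.

Since $\ZZ^c_B$ is bounded below, $R\Hom(A_r,\ZZ^c_B\otimes\QQ)=C(A_r)_\QQ$. This is a finite-dimensional vector space placed in degree $-1$. The Milnor sequence and the Mittag-Leffler criterion give the last assertion.
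\end{proof}

\subsection{Construction and functoriality}

\begin{defi}
Let $a_X:\cS_X[-1]\to\ZZ^c_B$ be the morphism, unique up to homotopy, which corresponds to $t_X\bmod\ZZ$ under Lemma~\ref{hor}. We put
\[
\ZZ^c_W=\ZZ^c_{W,X}:=\cofib(a_X),\qquad R\Gamma_{W,c}(X,F^D):=R\Hom(F,\ZZ^c_W).
\]
\end{defi}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{serre} gives the natural fiber sequence
\[
D(F)\to C(F)\to R\Gamma_{W,c}(X,F^D).
\]
Let $F$ be a $\ZZ$-constructible sheaf, $\phi\in\Hom(F,\cS[-1][i])$ and $x\in H^{2-i}(X,F)$. By the definition of $a_X$ we have $\tr(a_X\phi x)=t(\phi x)\bmod\ZZ$. So the first arrow induces the maps \eqref{alpha}. In particular it is Morin's map when $F$ is red or blue.

For a finitely generated group $H$, the map $H^\dagger\to H^*$ has kernel $\Hom(H,\ZZ)$ and cokernel $(H_{\mathrm{tor}})^*$. Hence the groups $H^i_W=H^i_{W,c}(X,F^D)$ vanish for $i\notin[-1,2]$ and satisfy
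\begin{equation}\label{HW}
\begin{gathered}
H^{-1}_W=H^{-1}C(F),\qquad H^2_W=(H^0(X,F)_{\mathrm{tor}})^*,\\
0\to H^0C(F)\to H^0_W\to\Hom(H^1(X,F),\ZZ)\to0,\\
0\to(H^1(X,F)_{\mathrm{tor}})^*\to H^1_W\to\Hom(H^0(X,F),\ZZ)\to0 .
\end{gathered}
\end{equation}
They are finitely generated. By exactness, $R\Gamma_{W,c}(X,F^D)$ is perfect for all $F\in\Dbc(X)$.

By the vanishing in Lemma~\ref{hor}, the projection $\ZZ^c_W\otimes\QQ\to\cS$ has a section, unique up to homotopy. This gives the natural rational splitting.

Finally, $t_Y$ corresponds to a map $\pi_*\cS_Y\to\cS_X$ compatible with $t_Y$ and $t_X$. The two composites
\[
\pi_*\cS_Y[-1]\to\cS_X[-1]\to\ZZ^c_{B,X},\qquad
\pi_*\cS_Y[-1]\to\pi_*\ZZ^c_{B,Y}\to\ZZ^c_{B,X}
\]
both correspond to $t_Y\bmod\ZZ$, by (M2). They are homotopic by Lemmas~\ref{Shor} and~\ref{hor}. A homotopy gives a map $\pi_*\ZZ^c_{W,Y}\to\ZZ^c_{W,X}$, and hence a natural morphism from the fiber sequence of $F\in\Dbc(Y)$ to that of $\pi_*F$. It is an isomorphism on the first two terms, so also on the third.
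\end{proof}

\section{The tangent space}\label{sec:Lie}

\subsection{Periods and Gauss sums}

Extend each embedding $\sigma:K\to\CC$ to an embedding $\tilde\sigma$ of $\bar K$. For a $G_K$-lattice $M$, Galois descent shows that $\phi\mapsto(\tilde\sigma\phi)_\sigma$ induces an isomorphism
\begin{equation}\label{comparison}
\Hom_{G_K}(M,\bar K)\otimes_\QQ\CC\xrightarrow{\ \simeq\ }\prod_\sigma\Hom(M,\CC).
\end{equation}
For a full lattice $\Omega\subset\Hom_{G_K}(M,\bar K)$, let $\per(\Omega)$ be the absolute value of the determinant of \eqref{comparison} in bases of $\Omega$ and of $\prod_\sigma\Hom(M,\ZZ)$. It does not depend on the $\tilde\sigma$, since $G_K$ acts on $\det M$ by $\pm1$. Passing to a sublattice multiplies it by the index. We also put
\[
\mathfrak c(M)=|d_K|^{\rank M}\,N\mathfrak f(M\otimes\QQ),
\]
where $\mathfrak f$ is the Artin conductor. Both $\per$ and $\mathfrak c$ are unchanged by induction to a subfield. For the module induced from $\ZZ$ over $L$, they are given by
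\begin{equation}\label{disc}
\per(\cO_L)=\sqrt{|d_L|}=\sqrt{\mathfrak c(\mathrm{Ind}\,\ZZ)}.
\end{equation}

\begin{lem}\label{gauss}
Let $L/k$ be a Galois extension of number fields with group $G$. Let $b$ generate a normal basis, and put $\Lambda_b=\cO_k[G]b$. There is a $G_\QQ$-equivariant homomorphism $h$ from the group of virtual characters of $G$ to $\overline{\QQ}^\times\subset\CC^\times$ such that
\[
\per\bigl(\Hom_G(M,\Lambda_b)\bigr)\cdot|h(\theta_M)|=\sqrt{\mathfrak c(M)}
\]
for every $G$-lattice $M$, where $\theta_M$ is the character of $M$.
\end{lem}

\begin{proof}
For a representation $\rho$ with character $\psi$, the norm resolvent is
\[
\mathcal N(b|\psi)=\prod_{\sigma:k\to\CC}\det\Bigl(\sum_{s\in G}\tilde\sigma(sb)\rho(s^{-1})\Bigr).
\]
The Galois Gauss sum $\tau(\psi)$ is multiplicative in $\psi$ and has absolute value $\sqrt{N\mathfrak f(\psi)}$. Fr\"ohlich's theorem \cite[Ch.~III, Theorem~20]{Fro}, which holds for any ramification, says that $\tau$ and $\mathcal N(b|\cdot)$ obey the same transformation law under $G_\QQ$. That is, $h=\tau/\mathcal N(b|\cdot)$ is equivariant.

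There is an isomorphism
\[
\cO_k\otimes\Hom(M,\ZZ)\to\Hom_G(M,\Lambda_b),\qquad
c\otimes\ell\mapsto\Bigl(x\mapsto c\sum_s\ell(s^{-1}x)\,sb\Bigr).
\]
In the resulting basis, the matrix of \eqref{comparison} is a product of two matrices. One consists of $\rank M$ copies of the matrix of conjugates of a basis of $\cO_k$. The other is block diagonal, and its blocks are the transposes of the matrices in $\mathcal N(b|\theta_M)$. So the period is $|d_k|^{\rank M/2}|\mathcal N(b|\theta_M)|$, and the lemma follows.
\end{proof}

Since $\theta_M$ is rational, $h(\theta_M)\in\QQ^\times$. Hence $\per(\Omega)/\sqrt{\mathfrak c(M)}$ is rational for every $\Omega$, and its $p$-adic valuation depends only on $\Omega\otimes\ZZ_p$.

\subsection{Construction of $\Lambda$}

\begin{thm}\label{lattice}
Let $k$ be a number field. There is a $G_k$-stable subgroup $\Lambda\subset\bar k$ with the following properties.
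\begin{enumerate}
\item For $L/k$ finite Galois, $\Lambda\cap L$ is a full lattice in $L$ and a projective $\ZZ[\Gal(L/k)]$-module.
\item If moreover $L/k$ is tamely ramified above $p$, then $(\Lambda\cap L)\otimes\ZZ_p=\cO_L\otimes\ZZ_p$.
\item For every $G_k$-lattice $M$, we have $\per(\Hom_{G_k}(M,\Lambda))=\sqrt{\mathfrak c(M)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Gamma=G_k$ and $d=[k:\QQ]$. We write $\mathcal C(-,-)$ for locally constant functions. Fix a prime $p$. Let $k'$ be the maximal extension of $k$ tamely ramified above $p$, and put $\Gamma'=\Gal(k'/k)$.

\emph{Step 1: the tame part.}
Let $L\subset k'$ be finite Galois over $k$, with group $G$. By Noether's theorem \cite[Ch.~I, \S3]{Fro}, $\cO_L\otimes\ZZ_p$ is free of rank $d$ over $\ZZ_p[G]$. So the $G$-isomorphisms $\mathcal C(G,\ZZ_p)^d\to\cO_L\otimes\ZZ_p$ form a nonempty compact set. Taking invariants makes these sets into an inverse system, whose limit is nonempty. Fix an element of it, that is, a $\Gamma'$-isomorphism
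\[
u':\mathcal C(\Gamma',\ZZ_p)^d\to\cO_{k'}\otimes\ZZ_p .
\]

The modules $\mathcal C(\Gamma,\QQ_p)^d$ and $\bar k\otimes\QQ_p$ are the direct sums of their $W$-isotypic parts, where $W$ runs through the irreducible discrete rational representations of $\Gamma$. Corresponding parts are isomorphic by the normal basis theorem. Hence $u'$ extends to a $\QQ_p[\Gamma]$-isomorphism
\[
u:\mathcal C(\Gamma,\QQ_p)^d\to\bar k\otimes\QQ_p ,
\]
and $u$ can be prescribed freely on each part for which $W$ does not factor through $\Gamma'$. Put $\Lambda_p=u(\mathcal C(\Gamma,\ZZ_p)^d)$. For any finite Galois $L/k$ with group $G$, the module
\[
\Lambda_p\cap(L\otimes\QQ_p)=u(\mathcal C(G,\ZZ_p)^d)
\]
is free over $\ZZ_p[G]$, whatever the choice of $u$.

\emph{Step 2: the defect.}
For a $\Gamma$-lattice $M$, choose $\Omega$ with $\Omega\otimes\ZZ_p=\Hom_\Gamma(M,\Lambda_p)$ and put
\[
\delta_p(M)=v_p\bigl(\per(\Omega)/\sqrt{\mathfrak c(M)}\bigr).
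\]
Take $L$, $G$, $b$, $h$ as in Lemma~\ref{gauss}, with $L$ splitting $M$. Choose a $G$-isomorphism $\beta:\mathcal C(G,\ZZ_p)^d\to\Lambda_b\otimes\ZZ_p$. The automorphism $\gamma=u\beta^{-1}$ of $L\otimes\QQ_p$ carries $\Lambda_b\otimes\ZZ_p$ onto $\Lambda_p\cap(L\otimes\QQ_p)$. Lemma~\ref{gauss} therefore gives
\begin{equation}\label{defect}
\delta_p(M)=v_p\det\bigl(\gamma\mid\Hom_G(M,L\otimes\QQ_p)\bigr)-v_p\bigl(h(\theta_M)\bigr).
\end{equation}
So $\delta_p(M)$ depends only on $M\otimes\QQ$ and is additive. For irreducible $W$, the number $\delta_p(W)$ depends only on the restriction of $u$ to the $W$-isotypic part.

\emph{Step 3: removing the defect.}
By \eqref{disc}, $\delta_p$ vanishes on the permutation representations of $\Gamma'$. By Artin's induction theorem it vanishes on all rational representations of $\Gamma'$.

Now let $W$ be irreducible and not factor through $\Gamma'$, and fix $L$, $b$, $\beta$ for it. Let $Q=\mathrm{End}_\Gamma(W)$, a division algebra of dimension $e^2$ over its center $E$. The character of $W$ is $e$ times the sum of the conjugates of an irreducible complex character $\psi$, and we identify $E$ with $\QQ(\psi)$. The equivariance of $h$ gives
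\[
h(\psi)\in E^\times,\qquad h(\theta_W)=N_{E/\QQ}(h(\psi))^e .
\]
As $u$ varies on the $W$-isotypic part, $\gamma$ runs through all $(Q\otimes\QQ_p)$-linear automorphisms of the nonzero free module $\Hom_G(W,L)\otimes\QQ_p$. The determinant of $\gamma$ over $\QQ_p$ is $N_{E/\QQ}(\mathrm{Nrd}\,\gamma)^e$, where $\mathrm{Nrd}\,\gamma\in(E\otimes\QQ_p)^\times$ is the reduced norm. The reduced norm of a central simple algebra over a $p$-adic field is surjective. So we can choose $u$ on this part with $\mathrm{Nrd}\,\gamma=h(\psi)$, and then $\delta_p(W)=0$ by \eqref{defect}. The choices for different $W$ are independent. We obtain $\delta_p=0$.

\emph{Step 4: gluing.}
Do this for all $p$, and put
\[
\Lambda=\{x\in\bar k: x\otimes1\in\Lambda_p\text{ for all }p\}.
\]
For finite Galois $L/k$ we have $\Lambda_p\cap(L\otimes\QQ_p)=\cO_L\otimes\ZZ_p$ whenever $L/k$ is tame above $p$, and so for almost all $p$. Thus $\Lambda\cap L$ is a full lattice with completions $\Lambda_p\cap(L\otimes\QQ_p)$. This gives (2). The lattice is locally free over the group ring, which gives (1). Finally, the positive rational number $\per(\Hom_\Gamma(M,\Lambda))/\sqrt{\mathfrak c(M)}$ has valuation zero at every prime, which gives (3).
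\end{proof}

\subsection{Properties of the tangent space}

Fix $k\subset K$ and a group $\Lambda$ as in Theorem~\ref{lattice}, and put $\Lie_X(F^D)=R\Hom_{G_K}(F_\eta,\Lambda[1])$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $M$ be a $G_K$-lattice, and let $L\supset K$ be a finite Galois extension of $k$ splitting $M$. The module $\Hom(M,\Lambda\cap L)$ is projective over $\ZZ[\Gal(L/K)]$, hence cohomologically trivial. Passing to the colimit over $L$, we see that $R\Hom_{G_K}(M,\Lambda)$ is the full lattice $\Hom_{G_K}(M,\Lambda)\subset\Hom_{G_K}(M,\bar K)$, placed in degree $0$. Every finitely generated discrete module has a two-term resolution by lattices. So $\Lie_X(F^D)$ is always perfect. The same reduction, with \eqref{comparison}, shows that pullback to $X(\CC)$ gives a natural isomorphism
\begin{equation}\label{LieR}
\Lie_X(F^D)_\RR\simeq R\Hom_{G_\RR,X(\CC)}(\alpha^*F,\CC[1]).
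\end{equation}

Property (1) is Shapiro's lemma, and it is compatible with \eqref{LieR}.

For (2), let $K^t$ be the maximal tamely ramified extension of $K=k$. Theorem~\ref{lattice} gives $R\Gamma(G_{K^t},\Lambda)=\cO_{K^t}$. For tame $F$ we get $\Lie_X(F^D)=R\Hom_{\Gal(K^t/K)}(F_\eta,\cO_{K^t}[1])$, which is Morin's definition.

For (3), put $M=F_\eta$. We claim that under \eqref{comparison}
\begin{equation}\label{detLie}
{\det}_\ZZ R\Hom_{G_K}(M,\Lambda)=\sqrt{\mathfrak c(M)}\cdot{\det}_\ZZ\prod_{\sigma:K\to\CC}R\Hom(M,\ZZ)
\end{equation}
up to a complex number of modulus $1$, where $\mathfrak c$ is extended multiplicatively to complexes. Both sides are multiplicative, so we may assume that $M$ is a lattice. The claim is then Theorem~\ref{lattice}(3) for the induced $G_k$-lattice. Formula \eqref{detLie} determines the left-hand side inside its rational line, and its right-hand side involves neither $k$ nor $\Lambda$.

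For (4) we must show that $\per(\Lie\mathcal T)=\sqrt{\mathfrak c(M)}$. Let $L/K$ split the torus. By Chai--Yu and de Shalit \cite[\S\S11, 12]{CY}, the base change conductor of a torus is half its Artin conductor at every finite place. This means that the determinant of $\Lie(\mathcal T)\otimes_{\cO_K}\cO_L\to\Hom(M,\cO_L)$ is an ideal with square $\mathfrak f(M\otimes\QQ)\cO_L$. Choose a free $\cO_K$-submodule $\Omega\subset\Lie\mathcal T$ of finite index $r$. Let $\delta\in L$ be the determinant of a basis of $\Omega$ in a basis of $\Hom(M,\ZZ)$. Then $\delta^2\in K$ and $|N_{K/\QQ}\delta^2|=r^2N\mathfrak f(M\otimes\QQ)$. Hence
\[
r\per(\Lie\mathcal T)=\per(\Omega)=|d_K|^{\rank M/2}\prod_\sigma|\tilde\sigma\delta|=r\sqrt{\mathfrak c(M)}.\qedhere
\]
\end{proof}

Property (4) cannot be improved to a functorial isomorphism with $\Lie(\mathcal T)[1]$.

\begin{prop}\label{nogo}
Let $L/K$ be finite Galois with group $G$. Suppose that there is a contravariant triangulated functor $\Phi$ from the bounded derived category of finitely generated $\ZZ[G]$-modules to $D^b(\ZZ)$, with $\Phi(\ZZ[G])\simeq\cO_L$ compatibly with the action of $G$. Then $L/K$ is tamely ramified.
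\end{prop}

\begin{proof}
Otherwise some wild inertia group contains an element $s$ of prime order $p$. Let $u$ and $v$ be the right multiplications on $P=\ZZ[G]$ by $s-1$ and by $1+s+\dots+s^{p-1}$. Put $A=\ker u=\mathrm{im}\,v$ and $B=\ker v=\mathrm{im}\,u$. There are triangles
\[
\Phi B\to\Phi P\to\Phi A,\qquad\Phi A\to\Phi P\to\Phi B .
\]
They give $H^i\Phi A\simeq H^{i+1}\Phi B$ and $H^i\Phi B\simeq H^{i+1}\Phi A$ for $i\neq-1,0$. By boundedness, $\Phi A$ and $\Phi B$ are concentrated in degree $0$. The triangles are thus short exact sequences, and $\mathrm{im}\,\Phi(v)=\ker\Phi(u)$. This says that the trace $\cO_L\to\cO_L^{\langle s\rangle}$ is surjective, which is false for a wildly ramified extension.
\end{proof}

\section{The Weil-\'etale Euler characteristic and the special value theorem}\label{sec:value}

\subsection{Definitions}

Define $\Delta_X(F^D)$ by \eqref{line} for $F\in\Dbc(X)$. Abbreviate $R\Gamma_{c,\cD}(X,F^D_\RR)$ to $T(F)$, so that $D(F)_\RR[1]\simeq T(F)[-1]$ by (M3). Theorem~\ref{thmA}, (M3) and \eqref{LieR} give two fiber sequences of exact functors:
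\begin{equation}\label{two}
\begin{gathered}
C(F)_\RR\to R\Gamma_{W,c}(X,F^D)_\RR\to T(F)[-1],\\
T(F)\to C(F)_\RR\to\Lie_X(F^D)_\RR .
\end{gathered}
\end{equation}

\begin{defi}
The trivialization $\lambda$ is the composite
\[
\Delta_X(F^D)_\RR\simeq{\det}_\RR(T(F)[-1])\otimes{\det}_\RR T(F)\simeq\RR
\]
given by \eqref{two}. The Euler characteristic $\chi_X(F^D)>0$ is defined by $\lambda(\Delta_X(F^D))=\chi_X(F^D)^{-1}\ZZ$.
\end{defi}

Through the rational splitting, the sequences \eqref{two} combine into
\[
T(F)[-1]\oplus T(F)\to R\Gamma_{W,c}(X,F^D)_\RR\to\Lie_X(F^D)_\RR .
\]
The first term is the Weil-Arakelov complex of \cite[\S7.1]{Mor}. By Theorems~\ref{thmA} and~\ref{thmB}, our $\chi_X(F^D)$ is independent of $k$ and $\Lambda$, and it is Morin's Euler characteristic when $F$ is a tamely ramified red or blue sheaf.

\begin{prop}\label{mult}
The map $F\mapsto\chi_X(F^D)$ is multiplicative in fiber sequences. Moreover $\chi_X((\pi_*F)^D)=\chi_Y(F^D)$ for every $\pi$ and every $F\in\Dbc(Y)$.
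\end{prop}

\begin{proof}
A fiber sequence $F'\to F\to F''$ gives $\Delta_X(F^D)\simeq\Delta_X(F'^D)\otimes\Delta_X(F''^D)$, because both factors come from exact functors with perfect values. Evaluating either sequence in \eqref{two} on it gives a coherent $3\times3$ diagram of fiber sequences. The determinant isomorphisms along the rows and the columns of such a diagram commute up to sign \cite{KM}. So the isomorphism above respects $\lambda$ up to sign.

For the second claim take $k=K$ on both $X$ and $Y$. The two perfect complexes and the sequences \eqref{two} are then compatible with $\pi_*$, by Theorem~\ref{thmA}, Theorem~\ref{thmB}(1) and (M3).
\end{proof}

\subsection{The special value theorem}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For real $s>0$, (M4) writes $L_X(F^D,s)$ as an absolutely convergent product of positive factors. Thus $L_X^*(F^D,0)>0$. By (M4) and Proposition~\ref{mult},
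\[
\xi(F)=L_X^*(F^D,0)/\chi_X(F^D)
\]
defines a homomorphism $K_0(\Dbc(X))\to\RR_{>0}$ which is invariant under $\pi_*$. Morin proves in \cite[\S7.2]{Mor} that $\xi=1$ for punctual sheaves, and for the sheaf $\ZZ$ on $\Spec\cO_L$, where it is the analytic class number formula. So $\xi(\pi_{L*}\ZZ)=1$ for every finite $L/K$, including the wild ones. Lemma~\ref{devissage} gives $\xi=1$.
\end{proof}

Let $F$ be a $\ZZ$-constructible sheaf and $M=F_\eta$. The second sequence in \eqref{two} gives an exact sequence
\begin{multline*}
0\to\Hom(H^1(X,F),\CC)\to H^{-1}C(F)_\CC\xrightarrow{\Log}\prod_\sigma\Hom(M,\CC)\\
\to\Hom(H^0(X,F),\CC)\to H^0C(F)_\CC\to0 .
\end{multline*}
Each term has an evident integral structure. Let $R(F)$ be the absolute value of the determinant of this sequence in integral bases, with the convention that $\Log$ occurs with exponent $+1$.

\begin{cor}\label{explicit}
For every $\ZZ$-constructible sheaf $F$,
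\[
L_X^*(F^D,0)=\frac{[H^0(X,F)_{\mathrm{tor}}]\,[H^0C(F)_{\mathrm{tor}}]}{[H^1(X,F)_{\mathrm{tor}}]\,[H^{-1}C(F)_{\mathrm{tor}}]}\cdot
\frac{R(F)}{[M_{\mathrm{tor}}]^{[K:\QQ]}\sqrt{\mathfrak c(M)}} .
\]
\end{cor}

\begin{proof}
By \eqref{HW}, the first fraction is $\prod_i[(H^i_W)_{\mathrm{tor}}]^{(-1)^i}$. By \eqref{detLie}, the line $\det_\ZZ\Lie_X(F^D)^{-1}$ is $[M_{\mathrm{tor}}]^{[K:\QQ]}\sqrt{\mathfrak c(M)}$ times $\det_\ZZ\prod_\sigma\Hom(M,\ZZ)$, up to a number of modulus $1$. The remaining free groups are the lattices defining $R(F)$.
\end{proof}

\section{Positive twists}\label{sec:twist}

\subsection{The twisted Weil-\'etale complex}

Fix $n\geq1$ and put $m=n+1$. Let $\ZZ(m)$ be Bloch's cycle complex on the \'etale site of $Y=\Spec\cO_L$. We use the following consequences of the localization sequence, the norm residue theorem and the theorems of Quillen, Borel and Soul\'e; see \cite{Gei} and \cite[\S5.8.3]{FM}, and \cite{Blo,Bor,Bur} for the regulator.

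\begin{itemize}
\item[(Z1)] We have $\ZZ(m)\otimes\QQ\simeq Rg_*K_{2m-1}(\bar L)_\QQ[-1]$ and $\ZZ(m)/p^r\simeq Rj_{p*}\mu_{p^r}^{\otimes m}$, where $j_p:Y[1/p]\to Y$.

\item[(Z2)] The cycle class in Deligne cohomology is a map $\mathrm{reg}:\alpha^*\ZZ(m)\to(\CC/(2i\pi)^m\ZZ)[-1]$. The induced map $\alpha^*\ZZ(m)\to(2i\pi)^m\ZZ$ is an isomorphism modulo every prime.

\item[(Z3)] The group $H^i(Y,\ZZ(m))$ is zero for $i\leq0$. For $i=1$ it is finitely generated, with torsion of order $w_m$. For $i=2$ it is finite, of order $h_m$. For $i\geq3$ it maps isomorphically to $H^i(G_\RR,B)$, where $B=\prod_{\sigma:L\to\CC}(2i\pi)^m\ZZ$.

\item[(Z4)] Let $v$ run through the complex places of $L$, and also through the real ones if $m$ is odd. The map
\[
x\mapsto\Bigl([L_v:\RR]\,\mathrm{Re}\bigl(\mathrm{reg}_v(x)/(2i\pi)^{n}\bigr)\Bigr)_v
\]
embeds $H^1(Y,\ZZ(m))/\mathrm{tor}$ as a full lattice in $\prod_v\RR$. Its covolume $R_m$ is a nonzero rational multiple of $\zeta_L^*(-n)$.
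\end{itemize}

\emph{Lichtenbaum's formula} for $L$ at $-n$ is the equality
\begin{equation}\label{Licht}
|\zeta_L^*(-n)|=h_mR_m/w_m .
\end{equation}
It is the Tamagawa number conjecture for $h^0(\Spec L)(-n)$. It is known for $L/\QQ$ abelian \cite{BG,HK,Fla}; see \cite[\S5.8.3]{FM}. It is also known for $L$ totally real and $n$ odd, by \cite{Wil} at odd primes and by \cite[Theorem~2.1]{Che} at $2$.

On $\Spec\ZZ$, put $\ZZ_B(m)=\fib(\ZZ(m)\to R\alpha_*(2i\pi)^m\ZZ)$.

\begin{defi}
For $F\in\Dbc(X)$, we put $R\Gamma_{W,c}(X,F^D(n)):=R\Hom_{\Spec\ZZ}(f_*F,\ZZ_B(m)[2])$.
\end{defi}

The map $\mathrm{reg}$ induces $\ZZ_B(m)\to R\alpha_*\CC[-1]$. By \eqref{LieR} this gives a natural map
\[
\Log_n:R\Gamma_{W,c}(X,F^D(n))_\RR\to\Lie_X(F^D)_\RR .
\]
All terms in Theorem~\ref{thmD} depend only on $f_*F$. So we assume from now on that $X=\Spec\ZZ$.

\begin{prop}\label{twistperf}
The complex $R\Gamma_{W,c}(X,F^D(n))$ is perfect, and $\Log_n$ is an isomorphism.
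\end{prop}

\begin{proof}
The $F$ for which this holds form a thick subcategory. Every rational representation of a finite group is a direct summand of a multiple of the regular representation. Hence $\Dbc(X)$ is generated, as a thick subcategory, by the three families below.

\emph{Punctual lattices.} Let $i:\Spec\mathbb F_p\to X$. By (Z1) and purity,
\[
Ri^!\ZZ(m)[2]=\bigoplus_{\ell\neq p}\QQ_\ell/\ZZ_\ell(n)[-1].
\]
For a $G_{\mathbb F_p}$-lattice $M$, the complex of $i_*M$ is therefore a finite group in degree $1$, of order
\begin{equation}\label{point}
|\det(1-p^n\varphi^{-1}\mid M^\dagger)|=p^{n\rank M}\det(1-p^{-n}\varphi\mid M^\dagger).
\end{equation}

\emph{Torsion sheaves.} Let $F=j_!M$, where $j:U\to X$ is open with $p$ invertible on $U$, and $M$ is a finite locally constant sheaf killed by $p$. Put $M'=\mathcal Hom(M,\mu_p^{\otimes m})$. By (Z1) and (Z2), the complex of $F$ is a shift of the fiber of $R\Gamma(U,M')\to R\Gamma(G_\RR,M')$. Both sides have finite cohomology groups, and the map is bijective in degrees $\geq3$ \cite[I.4.10, II.2.9]{Mil}.

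\emph{The sheaves $\pi_{L*}\ZZ$.} Pushforward of cycles gives a map $\ZZ(m)_Y\to R\pi_L^!\ZZ(m)_X$, which is the identity at the generic point. By (Z1), and because $R\pi_L^!$ commutes with $Rg_*$ and $Rj_{p*}$, it is an isomorphism rationally. It is one modulo each $p$ as well, since $R\pi_L^!\mu_p^{\otimes m}=\mu_p^{\otimes m}$ on the regular scheme $Y[1/p]$. So it is an isomorphism, and the complex of $\pi_{L*}\ZZ$ is
\begin{equation}\label{ring}
\fib\bigl(R\Gamma(Y,\ZZ(m))\to R\Gamma(G_\RR,B)\bigr)[2].
\end{equation}
This is perfect by (Z3), and $\Log_n$ is an isomorphism by (Z4).
\end{proof}

Thus $\Log_n$ gives a real trivialization of $\det_\ZZ R\Gamma_{W,c}(X,F^D(n))\otimes\det_\ZZ\Lie_X(F^D)^{-1}$. We define $\chi_X(F^D(n))>0$ by requiring the image of this line to be $\chi_X(F^D(n))^{-1}\ZZ$. It is multiplicative in fiber sequences, because $\Log_n$ is a morphism of exact functors.

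\subsection{The special value formula}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Consider the homomorphism $K_0(\Dbc(X))\to\RR_{>0}$ given by
\[
\xi_n(F)=n!^{\dim V}\,\mathfrak a(F)^n\,L_X(F^D,n)/\chi_X(F^D(n)).
\]
For a lattice $M$ at $p$ we have $\mathfrak a(i_*M)=p^{-\rank M}$, and $\chi_X((i_*M)^D(n))$ is the inverse of \eqref{point}. By (M4), $\xi_n(i_*M)=1$. So $\xi_n$ is trivial on punctual sheaves.

Now let $F=\pi_{L*}\ZZ$, so that $\dim V=[L:\QQ]$ and $\mathfrak a(F)=|d_L|$. Give $L\otimes\RR$ the measure $dx$ at real places and $2\,dx\,dy$ at complex places. By Theorem~\ref{lattice}(3), the additive lattice $\Lambda\cap L$ has covolume $\sqrt{|d_L|}$. In the long exact sequence of \eqref{ring} the terms of degree $\geq3$ cancel. Apart from $h_mR_m/w_m$, the other terms contribute the following factors.
\begin{itemize}
\item A complex place gives $(2\pi)^m$ from $B^{G_\RR}$ and $(2\pi)^{m-1}$ from the normalization of $R_m$.
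\item For odd $m$, a real place gives $(2\pi)^{m-1}$ from the normalization of $R_m$ and $2$ from $H^1(G_\RR,B)$.
\item For even $m$, a real place gives $(2\pi)^m$ from $B^{G_\RR}$ and $1/2$ from $H^2(G_\RR,B)$.
\end{itemize}
Put $c_m=2(2\pi)^{m-1}$ for odd $m$ and $c_m=(2\pi)^m/2$ for even $m$, and let $(r_1,r_2)$ be the signature of $L$. We find
\[
\chi_X(F^D(n))=c_m^{r_1}(2\pi)^{(2m-1)r_2}\frac{h_mR_m}{w_m\sqrt{|d_L|}} .
\]
On the other hand, the functional equation
\[
\zeta_L(1-s)=|d_L|^{s-1/2}\Bigl(\cos\frac{\pi s}2\Bigr)^{r_1+r_2}\Bigl(\sin\frac{\pi s}2\Bigr)^{r_2}\bigl(2(2\pi)^{-s}\Gamma(s)\bigr)^{[L:\QQ]}\zeta_L(s)
\]
gives, at $s=m$,
\[
|\zeta_L^*(-n)|=|d_L|^{n+1/2}\,n!^{[L:\QQ]}\,c_m^{-r_1}(2\pi)^{-(2m-1)r_2}\,\zeta_L(m).
\]
Since $L_X(F^D,n)=\zeta_L(m)$, we conclude that
\[
\xi_n(\pi_{L*}\ZZ)=\frac{w_m\,|\zeta_L^*(-n)|}{h_mR_m}.
\]
This number is rational by (Z4), and it equals $1$ exactly when \eqref{Licht} holds for $L$. All the assertions now follow from Lemma~\ref{devissage} and the known cases of \eqref{Licht}.
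\end{proof}

\end{document}
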